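\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ar}[1]{\xrightarrow{\ #1\ }}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
DeBlois, Gharagozlou and Hoffman found four hyperbolic knot complements in
$\Sph$ that cover prism orbifolds. We give a short proof of their theorem. It
reads the fundamental group of a Dehn filling off the cycles of two permutations
of $24$ points. The same argument handles all four examples by hand, including
the three previously verified only by computer.
\end{abstract}

\title{A short proof that knot complements cover prism orbifolds}
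\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The complements of the figure-eight knot and of the two dodecahedral knots
\cite{AR} cover quotients of $\HH$ by tetrahedral reflection groups. A
\emph{prism orbifold} is the analogous quotient for a non-compact, finite-volume
Coxeter polyhedron that is combinatorially a triangular prism. In 2025, DeBlois,
Gharagozlou and Hoffman proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{DGH}}]\label{main}
Some prism orbifolds are covered by hyperbolic knot complements in $\Sph$.
\end{theorem}

We give a short proof of this, and then of its detailed form below. Here
$\Gamma_2$ and $\Gamma_3$ are the orientation-preserving subgroups of two prism
reflection groups, defined in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem 4.1]{DGH}}]\label{four}
For $i\in\{2,3\}$ and $j\in\{1,2\}$ there is a one-cusped manifold $M_{i,j}$,
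with $H_1(M_{i,j})\cong\ZZ$, that covers $\HH/\Gamma_i$ with degree $24$ and has
these properties.
\begin{enumerate}
\item $M_{i,1}$ is a knot complement in $L(13,3)$, and $M_{i,2}$ is one in
$L(22,5)$.
\item The preimage $\widetilde M_{i,j}$ of $M_{i,j}$ in $\Sph$ is a knot
complement. It covers $\HH/\Gamma_i$ with degree $312$ if $j=1$, and $528$ if
$j=2$.
\item No $\widetilde M_{2,j}$ is commensurable with any $\widetilde M_{3,j'}$.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:background} and~\ref{sec:main} contain the whole proof of
Theorem~\ref{main}. The rest of the paper is needed only for
Theorem~\ref{four}: Section~\ref{sec:others} treats the other three examples,
and Section~\ref{sec:identify} identifies the lens spaces and separates the
commensurability classes.

\subsection{Hidden symmetries and totally geodesic surfaces}
As explained in \cite{DGH}, these knot complements have hidden symmetries, by
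\cite[Proposition 9.1]{NR}, and contain closed, embedded, totally geodesic
surfaces. They thereby answer a question of Neumann--Reid \cite{NR} and disprove
a conjecture of Menasco--Reid \cite{MeR}. Both consequences need only one of the
examples.

\subsection{Earlier proofs}
The examples are those of \cite{DGH}, where they were found by a computer
search. We know of no proofs other than the two given there. The first covers
all four examples, using Regina, SnapPy and custom code. The second
\cite[\S5]{DGH} treats $M_{2,1}$ by hand. It builds a spine, derives a
presentation with $17$ generators and $16$ relators, computes homology and
peripheral words, cuts along a totally geodesic surface, finds compressing disks
on one side after filling, and then simplifies the group of the other side.

We need none of these constructions. Our method is Reidemeister--Schreier
rewriting \cite[\S2.3]{MKS}, made short by three choices. We number the sheets
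of the cover in their order along the cusp. We choose coset representatives
invariant under a tetrahedral vertex group, so that two of the four generators
contribute nothing. And we kill the filling slope at the start, not at the end.
Fourteen short relations remain. After the renumbering, the four examples differ
in only one generator, so six of the relations are common to all of them.

The passage from a lens space to $\Sph$ is that of Gonz\'alez-Acu\~na--Whitten
\cite{GW}, as in \cite{DGH}. Like the earlier hand proof, ours uses the
Poincar\'e conjecture. It uses no result of \cite{DGH} and no machine
computation.

\section{Background: two prism orbifolds and their covers}\label{sec:background}

Take a combinatorial prism with triangular faces $F_x,F_w$ and quadrilateral
faces $F_0,F_y,F_z$. Throughout, put
\[ (s,t)=(z,y)\ \text{ if } i=2, \qquad (s,t)=(y,z)\ \text{ if } i=3. \]
Give the edge $F_a\cap F_b$ the dihedral angle $\pi/m$, where
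\[
\begin{array}{c|ccccccccc}
ab & 0x & 0y & 0z & xy & xz & yz & 0w & sw & tw\\ \hline
m  & 3 & 3 & 3 & 2 & 3 & 4 & 2 & 2 & 3
\end{array}
\]
The angle sum is $\pi$ at the vertex $F_0\cap F_x\cap F_z$ and exceeds $\pi$ at
the other five. The angles between the three quadrilaterals sum to less than
$\pi$, and the edges of the triangles are not all right-angled. These are the
hypotheses of Andreev's theorem \cite{An} for a prism. It gives a finite-volume
prism $P_i\subset\HH$ with these angles, whose only ideal vertex is
$F_0\cap F_x\cap F_z$. (Both prisms appear in the classification of
Lakeland--Roth \cite{LR}. In \cite{DGH} they are called $P^{333}_i$.)

Let $\Pi_i$ be the group generated by the reflections $\rho_a$ in the faces
$F_a$. Its orientation-preserving subgroup $\Gamma_i$ is generated by
$x=\rho_0\rho_x$, $y=\rho_0\rho_y$, $z=\rho_0\rho_z$ and $w=\rho_0\rho_w$, with
one relation for each edge:
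\begin{equation}\label{pres}
\Gamma_i=\langle\, x,y,z,w \mid x^3,\ y^3,\ z^3,\ (x^{-1}y)^2,\ (x^{-1}z)^3,\
(zy^{-1})^4,\ w^2,\ (ws)^2,\ (wt)^3 \,\rangle .
\end{equation}
The stabilizer of the ideal vertex is the Euclidean $(3,3,3)$ rotation group
$\langle x,z\rangle$. Its translation subgroup has basis $zx$, $xz$. In
particular, $zx$ and $xz$ commute.

\begin{lemma}\label{criterion}
Let $\Gamma_i$ act on the right on a finite set, and let $G$ be a point
stabilizer. Suppose that $\langle x,z\rangle$ is transitive and that, for each
relator $g^m$ in \eqref{pres}, all cycles of $g$ have length $m$. Then
$M=\HH/G$ is a one-cusped manifold.

Let $\mu,\lambda$ be a basis of a peripheral subgroup of $G$, and let $N$ be the
normal closure of $\mu$ in $G$. If $G/N$ is finite and generated by $\lambda$,
then $\HH/N$ is a knot complement in $\Sph$.
\end{lemma}

\begin{proof}
A non-trivial torsion element of $\Gamma_i$ is a rotation about a translate of
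an edge of $P_i$, so it is conjugate to a non-trivial power of one of the nine
elements $g$. Such a power fixes no point of the set. Hence $G$ is torsion-free.
The cusps of $M$ correspond to the orbits of $\langle x,z\rangle$, so there is
just one.

The Dehn filling $M(\mu)$ is closed and has fundamental group $G/N$. If this
group is finite, the universal cover of $M(\mu)$ is $\Sph$ by the Poincar\'e
conjecture \cite{MT}. The core of the filling represents $\lambda^{\pm1}$. If
$\lambda$ generates $G/N$, the core has connected preimage. That preimage is a
knot with complement $\HH/N$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Covers of degree 24}
Let $\Omega=\ZZ/24\ZZ$. Permutations act on the right, so $gh$ means first $g$,
then $h$. Define
\begin{gather*}
x=\prod_{k=1}^{8}(3k,\ 3k+1,\ 3k+2),\qquad
z=\prod_{k=1}^{8}(3k,\ 3k+2,\ 3k-2),\\
y=(0\ 13\ 20)(1\ 7\ 12)(2\ 18\ 6)(8\ 19\ 14)\;
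  (3\ 23\ 16)(4\ 11\ 22)(5\ 17\ 10)(9\ 15\ 21).
\end{gather*}
Then $x^{-1}z=\prod_k(3k+1,\ 3k+2,\ 3k+3)$, and
\begin{align*}
x^{-1}y={}&(0\ 18)(1\ 13)(2\ 7)(6\ 19)(8\ 12)(14\ 20)\\
          &(3\ 17)(4\ 23)(5\ 11)(9\ 22)(10\ 15)(16\ 21),\\
zy^{-1}={}&(5\ 12\ 19\ 15)(4\ 18\ 13\ 9)(0\ 6\ 14\ 17)\\
          &(3\ 10\ 7\ 21)(1\ 16\ 2\ 11)(8\ 22\ 20\ 23).
\end{align*}
So the first six relators of \eqref{pres} satisfy the cycle condition of
Lemma~\ref{criterion}.

Call an involution $w$ of $\Omega$ \emph{admissible} if it carries each cycle of
$s$ to a different cycle of $s$, reversing the cyclic order, and $wt$ is a
product of eight $3$-cycles. Then $w$ and $ws$ are involutions without fixed
points, so the last three relators satisfy the cycle condition too.

Fix an admissible $w$, and let $G<\Gamma_i$ be the stabilizer of $0$. The
translation $zx$ fixes each point $3k$, and $xz$ takes $3k$ to $3k+3$. Hence
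$\langle x,z\rangle$ is transitive, $M=\HH/G$ is a one-cusped manifold, and
\[ \mu=zx,\qquad \lambda=(xz)^8 \]
form a basis of its peripheral subgroup $G\cap\langle x,z\rangle$. Let $N$ be
the normal closure of $\mu$ in $G$, and put $Q=G/N$.

\subsection{Labels}\label{subsec:labels}
The coset space $N\backslash\Gamma_i$ carries a right action of $\Gamma_i$ and a
commuting free left action of $Q$, whose quotient is $\Omega$. Choose a point
$[n]$ above each $n\in\Omega$, with $[0]=N$. Define the \emph{label}
$\ell(n,g)\in Q$ by
\[ [n]\,g=\ell(n,g)\,[ng]. \]
Then $\ell(n,gh)=\ell(n,g)\,\ell(ng,h)$, and for $g\in G$ the label $\ell(0,g)$
is the image of $g$ in $Q$. Two facts follow.
\begin{itemize}
\item The labels of $x$, $y$, $z$ and $w$ generate $Q$.
\item If $g^m$ is a relator, the product of the labels of $g$ around any cycle
of $g$ is trivial.
\end{itemize}

\begin{lemma}\label{zlabels}
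The points $[n]$ can be chosen so that all labels of $x$ and $y$ are trivial
and, for some $p,q\in Q$, the labels of $z$ are
\[
\begin{array}{c|c|c|c|c|c|c|c}
n & 4,10,11,17 & 7,8,13,14 & 16 & 20 & 22 & 2 & \text{other}\\ \hline
\ell(n,z) & p & p^{-1} & q & q^{-1} & pq & (pq)^{-1} & 1
\end{array}
\]
The image of $\lambda$ in $Q$ is $qpq$.
\end{lemma}

\begin{proof}
The vertex group $\langle x,y\rangle$ has order $12$. It has two orbits of size
$12$, those of $0$ and $3$, so it acts freely on $\Omega$. We may therefore set
$[3]=[0]xz$, and $[ng]=[n]g$ for $n\in\{0,3\}$ and $g\in\langle x,y\rangle$.
This makes the labels of $x$ and $y$ trivial, and gives $\ell(1,z)=1$.

Since $\mu\in N$ commutes with $xz$, it fixes the coset $N(xz)^k$, which lies
above $3k$. So it fixes every point above $3k$, and
$\ell(3k,z)=\ell(3k,\mu)=1$. Put $h_k=\ell(3k-2,z)$ for $1\le k\le 8$, so that
$h_1=1$. The relator $z^3$ gives $\ell(3k+2,z)=h_k^{-1}$. The six cycles of
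$zy^{-1}$ now give, in the order listed above,
\[ h_1^{-1}h_7=h_2h_5=h_4^{-1}h_5^{-1}=h_4h_3
   =h_1h_6h_8^{-1}h_3^{-1}=h_2^{-1}h_8h_6^{-1}h_7^{-1}=1. \]
With $p=h_2$ and $q=h_6$, these equations are equivalent to
\[ (h_1,\dots,h_8)=(1,\ p,\ p^{-1},\ p,\ p^{-1},\ q,\ 1,\ pq). \]
Finally, $\ell(0,(xz)^8)=h_1h_2\cdots h_8=qpq$.
\end{proof}

We write $n\ar{a}n'$ to mean that $w$ exchanges $n$ and $n'$, and that
$\ell(n,w)=a$. Then $\ell(n',w)=a^{-1}$. The relation $w=sws$ says that
\begin{equation}\label{rule}
\ell(n,w)=\ell(n,s)\,\ell(ns,w)\,\ell(nsw,s).
\end{equation}
So one label of $w$ determines the others on the same cycle of $s$.

\subsection{The manifold $M_{2,1}$}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $i=2$, so that $s=z$ and $t=y$. Define $w$ by the arrows below. Each row
takes a cycle of $z$ to a different one in reverse order. One label in each row
defines $A$, $B$, $C$ or $D$, and the other two follow from \eqref{rule}.
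\[
\begin{array}{lll}
0\ar{A}1 & 2\ar{A}5 & 22\ar{pqA}3\\
6\ar{Bq^{-1}}16 & 8\ar{B}20 & 4\ar{pB}18\\
9\ar{pC}12 & 11\ar{pCp^{-1}}10 & 7\ar{C}14\\
15\ar{pD}19 & 17\ar{pD}23 & 13\ar{D}21
\end{array}
\]
The next table lists the cycles of $wy$, and so shows that $w$ is admissible.
Since $y$ has trivial labels, the product of the labels of $w$ at the three
points of each cycle is trivial. The last column combines this relation with
those above it.
\[
\begin{array}{lll}
\toprule
\text{cycle of }wy & \text{product of labels} & \text{consequence}\\ \midrule
(12\ 15\ 14) & (pC)^{-1}\cdot pD\cdot C^{-1} & D=C^2\\
(13\ 9\ 1) & D\cdot pC\cdot A^{-1} & A=C^2pC\\
(7\ 8\ 0) & C\cdot B\cdot A & B^{-1}=AC\\
(18\ 11\ 5) & (pB)^{-1}\cdot pCp^{-1}\cdot A^{-1} & p=C^2,\ A=C^5,\ B=C^{-6}\\
(23\ 10\ 22) & (pD)^{-1}\cdot pC^{-1}p^{-1}\cdot pqA & q=C^{-2}\\
(19\ 21\ 20) & (pD)^{-1}\cdot D^{-1}\cdot B^{-1} & \text{nothing new}\\
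(17\ 16\ 2) & pD\cdot qB^{-1}\cdot A & C^{13}=1\\
(3\ 4\ 6) & (pqA)^{-1}\cdot pB\cdot Bq^{-1} & C^{-13}=1\\
\bottomrule
\end{array}
\]
Every label is a power of $C$, so $Q$ is generated by $C$, and $C^{13}=1$. The
image of $\lambda$ is $qpq=C^{-2}$, which also generates $Q$. By
Lemma~\ref{criterion}, $\HH/N$ is a knot complement in $\Sph$. It covers the
prism orbifold $\HH/\Pi_2$, because $N<\Pi_2$.
\end{proof}

We write $M_{2,1}$ for the manifold $M$ given by this choice of $w$.

\section{Hand computations for the other three covers}\label{sec:others}

We keep $x$, $y$, $z$ and Lemma~\ref{zlabels}, and change only $w$. In each case
the list of arrows and the table of cycles show that $w$ is admissible.

\subsection{The manifold $M_{2,2}$}
Again $i=2$. Define $w$, with labels computed from \eqref{rule}, by
\[
\begin{array}{lll}
0\ar{A}14 & 2\ar{A}12 & 22\ar{pqAp^{-1}}10\\
3\ar{B}17 & 5\ar{B}15 & 1\ar{Bp}13\\
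6\ar{C}20 & 8\ar{C}18 & 4\ar{pCq^{-1}}16\\
9\ar{D}23 & 11\ar{D}21 & 7\ar{p^{-1}D}19
\end{array}
\]
\[
\begin{array}{lll}
\toprule
\text{cycle of }wy & \text{product of labels} & \text{consequence}\\ \midrule
(8\ 6\ 0) & C\cdot C\cdot A & A=C^{-2}\\
(23\ 15\ 17) & D^{-1}\cdot B^{-1}\cdot B^{-1} & D=B^{-2}\\
(2\ 1\ 20) & A\cdot Bp\cdot C^{-1} & Bp=C^3\\
(18\ 19\ 12) & C^{-1}\cdot D^{-1}p\cdot A^{-1} & B=C^{-4},\ p=C^7,\ D=C^8\\
(11\ 9\ 16) & D\cdot D\cdot qC^{-1}p^{-1} & q=C^{-8}\\
(13\ 7\ 14) & (Bp)^{-1}\cdot p^{-1}D\cdot A^{-1} & \text{nothing new}\\
(5\ 21\ 22) & B\cdot D^{-1}\cdot pqAp^{-1} & C^{-22}=1\\
(3\ 10\ 4) & B\cdot (pqAp^{-1})^{-1}\cdot pCq^{-1} & C^{22}=1\\
\bottomrule
\end{array}
\]

\subsection{The manifold $M_{3,1}$}
Now $i=3$, so $s=y$ and $t=z$. By \eqref{rule}, the label of $w$ is constant on
each cycle of $y$. Define $w$ by
\begin{align*}
0,13,20&\ar{A}4,22,11, & 1,7,12&\ar{B}8,14,19,\\
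2,18,6&\ar{C}5,10,17, & 3,23,16&\ar{D}15,9,21,
\end{align*}
where the points are matched in the order written. The labels to be multiplied
are $\ell(n,wz)=\ell(n,w)\,\ell(nw,z)$.
\[
\begin{array}{lll}
\toprule
\text{cycle of }wz & \text{product of labels} & \text{consequence}\\ \midrule
(3\ 17\ 8) & D\cdot C^{-1}\cdot B^{-1} & D=BC\\
(9\ 19\ 14) & D^{-1}\cdot B^{-1}\cdot B^{-1}p^{-1} & p^{-1}=B^3C\\
(1\ 4\ 2) & Bp^{-1}\cdot A^{-1}\cdot C & A=CB^4C\\
(7\ 10\ 20) & Bp^{-1}\cdot C^{-1}\cdot Ap & C=B^{-5},\ D=B^{-4},\\
 & & p=B^2,\ A=B^{-6}\\
(11\ 16\ 23) & A^{-1}q^{-1}\cdot D\cdot D & q=B^{-2}\\
(12\ 21\ 18) & B\cdot D^{-1}q\cdot Cp & \text{nothing new}\\
(0\ 6\ 13) & Ap\cdot Cp\cdot Apq & B^{-13}=1\\
(5\ 22\ 15) & C^{-1}(pq)^{-1}\cdot A^{-1}p^{-1}\cdot D^{-1} & B^{13}=1\\
\bottomrule
\end{array}
\]

\subsection{The manifold $M_{3,2}$}
Again $i=3$. Define $w$ by
\begin{align*}
0,13,20&\ar{A}11,4,22, & 1,7,12&\ar{B}6,18,2,\\
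3,23,16&\ar{C}17,5,10, & 8,19,14&\ar{D}21,15,9,
\end{align*}
and put $r=pC^5$.
\[
\begin{array}{lll}
\toprule
\text{cycle of }wz & \text{product of labels} & \text{consequence}\\ \midrule
(5\ 19\ 17) & C^{-1}\cdot D\cdot C^{-1} & D=C^2\\
(1\ 8\ 23) & B\cdot D\cdot C & B=C^{-3}\\
(2\ 14\ 11) & B^{-1}\cdot D\cdot A^{-1} & A=C^5\\
(3\ 13\ 6) & Cp\cdot Ap\cdot B^{-1} & C=r^2,\ p=r^{-9}\\
(9\ 10\ 18) & D^{-1}p^{-1}\cdot C^{-1}q\cdot B^{-1}p^{-1} & q=r^{-18}\\
(4\ 15\ 21) & A^{-1}p^{-1}\cdot D^{-1}\cdot D^{-1}p^{-1} & \text{nothing new}\\
(0\ 7\ 20) & Ap\cdot B\cdot Apq & r^{-22}=1\\
(12\ 22\ 16) & B(pq)^{-1}\cdot A^{-1}q^{-1}\cdot Cp & r^{22}=1\\
\bottomrule
\end{array}
\]

\subsection{The filled groups}
For $M_{2,1}$, $M_{2,2}$ and $M_{3,1}$, put $r=C$, $r=C$ and $r=B$
respectively. Let $d=13$ if $j=1$, and $d=22$ if $j=2$.

\begin{prop}\label{order}
For each $M_{i,j}$, the group $Q$ is cyclic of order $d$, generated by $r$ and
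also by $\lambda$. Moreover $H_1(M_{i,j})\cong\ZZ$.
\end{prop}

\begin{proof}
The tables show that $Q=\langle r\rangle$ and $r^d=1$. In the order of the four
cases, $\lambda=qpq$ equals $r^{-2}$, $r^{-9}$, $r^{-2}$ and $r^{-45}$. Each
exponent is prime to $d$.

To see that the order is exactly $d$, read the values found for the labels in an
abstract cyclic group $Z=\langle r\mid r^d\rangle$. Let each generator $g$ act
on $Z\times\Omega$ by $(a,n)g=(a\,\ell(n,g),\,ng)$. The labels of $x^{-1}z$
around the cycle $(3k-2,\ 3k-1,\ 3k)$ multiply to $1\cdot h_k\cdot h_k^{-1}=1$.
Every other relator in \eqref{pres} acts trivially by the proof of
Lemma~\ref{zlabels}, by the labelling of $w$, or by the tables. So this is an
action of $\Gamma_i$. It yields a homomorphism $G\to Z$ that kills $\mu$ and
sends $\lambda$ to a generator. Hence $|Q|=d$.

Since $\lambda$ generates $Q$, the classes of $\mu$ and $\lambda$ generate
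$H_1(M_{i,j})$. By Poincar\'e--Lefschetz duality (``half lives, half dies''),
the first homology of the cusp torus has one-dimensional image over every field.
So $H_1(M_{i,j};\mathbb F)\cong\mathbb F$ for every field $\mathbb F$, and
$H_1(M_{i,j})\cong\ZZ$.
\end{proof}

\begin{remark}
To recover our permutations from the $\sigma_{i,j}$ of \cite[Table 3]{DGH}, give
the sheet $b\,(xz)^kx^m$ the number $3k+m$. For $\sigma_{2,1}$ take $b=0$. For
$\sigma_{2,2}$, $\sigma_{3,1}$ and $\sigma_{3,2}$, first replace the four
permutations by their inverses, and then take $b=2$, $21$ and $2$ respectively.
Inverting the generators is conjugation by $\rho_0$, so it replaces the cover by
its mirror image. Thus our $M_{i,j}$ are isometric to those of \cite{DGH}.
\end{remark}

\section{Lens spaces and commensurability}\label{sec:identify}

\subsection{Identifying the lens spaces}
We use a standard fact \cite[Chapter 9]{Ro}. Suppose that a $3$-manifold with
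fundamental group of order $d$ is a union of two solid tori along their
boundaries, with cores representing $r$ and $r^e$. Then it is $L(d,e)$, and
$L(d,e)\cong L(d,\pm e^{\pm1})$, the inverse being taken modulo $d$.

\begin{prop}\label{lens}
For $i=2,3$ we have $M_{i,1}(\mu)\cong L(13,3)$ and
$M_{i,2}(\mu)\cong L(22,5)$.
\end{prop}

\begin{proof}
Let $E$ be the edge $F_t\cap F_w$ of $P_i$. Its endpoints have stabilizers
$V=\langle t,w\rangle$ and $V'=\langle y^{-1}z,wt\rangle$ in $\Gamma_i$. The
edges of $M=M_{i,j}$ above $E$ correspond to the eight cycles of $wt$. Let
$\kappa$ be the union of the two edges given by the last two rows of the table
for $M$.

Below, $n$ and $n'$ lie in these two cycles, and $g'\in V'$ and $g\in V$ satisfy
$ng'=n'$ and $n'g=n$.
\[
\begin{array}{cccccl}
\toprule
 & n & g' & n' & g & \ell(n,g')\cdot\ell(n',g)\\ \midrule
M_{2,1} & 4 & (y^{-1}z)^2 & 16 & ywy & p\cdot(pqA)^{-1}=r^{-3}\\
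M_{2,2} & 3 & (y^{-1}z)^2 & 22 & ywy & p^{-1}\cdot pCq^{-1}=r^{9}\\
M_{3,1} & 6 & (y^{-1}z)^2 & 15 & zw & p^{-1}\cdot C^{-1}=r^{3}\\
M_{3,2} & 0 & y^{-1}z & 16 & z^{-1}wz & q^{-1}\cdot qApq=r^{-17}\\
\bottomrule
\end{array}
\]
So the two edges share both endpoints, and $\kappa$ is a simple closed curve. If
$0\gamma=n$, then $\kappa$ lifts to the path $\gamma E\cup\gamma g'E$ in $\HH$,
whose ends differ by $\gamma g'g\gamma^{-1}\in G$. Hence $\kappa$ represents the
element $r^e\in Q$ in the last column.

We claim that $\pi_1(M(\mu)-\kappa)$ is cyclic, with a generator mapping to $r$.
The orbifold $\HH/\Gamma_i$ is the double of $P_i$ along its boundary, and
removing $E$ from it deletes the relator $(wt)^3$ from \eqref{pres}. Let $G'$ be
the stabilizer of $0$ in the resulting group. It is the fundamental group of the
complement in $M$ of all eight edges. Filling along $\mu$ and restoring the six
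edges outside $\kappa$ gives $\pi_1(M(\mu)-\kappa)=G'/N'$. Here $N'$ is normally
generated by $\mu$ and by the conjugates of $(wt)^3$ that encircle those six
edges. Section~\ref{subsec:labels} applies unchanged to $G'/N'$, except that the
relations in the last two rows of the table are lost. The first five rows
already express every label as a power of $r$, which proves the claim.

The exterior of $\kappa$ is thus a compact orientable $3$-manifold with torus
boundary and cyclic fundamental group. By the loop theorem and the Poincar\'e
conjecture it is a solid torus, and its core represents $r^{\pm1}$. So
$M(\mu)\cong L(d,e)$. It remains to note that $5\cdot9\equiv1$ and
$-17\equiv5$ modulo $22$.
\end{proof}

\subsection{Commensurability}
The non-arithmeticity argument below is essentially that of \cite{DGH}. We then
compare Ford domains, in the spirit of Goodman--Heard--Hodgson \cite{GHH}.

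\begin{prop}\label{incomm}
The orbifolds $\HH/\Pi_2$ and $\HH/\Pi_3$ are not commensurable.
\end{prop}

\begin{proof}
Lift $y$ and $z$ to matrices of trace $1$ in $\mathrm{SL}_2(\mathbb C)$. Then
$\operatorname{tr}(zy^{-1})=\pm\sqrt2$, so $\operatorname{tr}(zy)=1\mp\sqrt2$
and $\operatorname{tr}((zy)^2)=1\mp2\sqrt2$. In a non-cocompact arithmetic
Kleinian group, the traces of squares lie in an imaginary quadratic field
\cite[Theorem 8.2.3]{MR}. So $\Pi_i$ is non-arithmetic, and by Margulis's
theorem it has finite index in its commensurator \cite[Theorem 10.3.5]{MR}.

Suppose that, after conjugation, $\Pi_2$ and $\Pi_3$ have the same commensurator
$\Delta$. Each $\Pi_i$ is transitive on the parabolic fixed points of $\Delta$.
So we may assume that both prisms have their ideal vertex at $\infty$ in the
upper half-space, and then $\Delta=\Delta_\infty\Pi_i$. The stabilizer
$\Delta_\infty$ preserves heights. Hence the set $\mathcal F$ of points that are
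highest in their $\Pi_i$-orbits is the same for $i=2$ and $i=3$.

Let $\Lambda_i<\Pi_i$ be generated by the reflections in the three vertical
faces of $P_i$. Every orbit has a highest point, because $\infty$ is a cusp.
Move such a point by $\Lambda_i$ to lie between the vertical planes of these
faces. It is not beneath the hemisphere containing $F_y$ or $F_w$, since
reflection would raise it. So it lies in $P_i$. As $P_i$ meets each orbit
exactly once, $\mathcal F=\Lambda_iP_i$.

The edges of $\Lambda_iP_i$ are of two kinds. Where a vertical face meets a
compact one, the dihedral angle of $P_i$ is doubled, giving $2\pi/3$, $\pi/2$ or
no edge at all. The translates of $F_y\cap F_w$ keep their angle, which is
$\pi/3$ for $i=2$ and $\pi/2$ for $i=3$. So $\Lambda_2P_2$ has a dihedral angle
$\pi/3$ and $\Lambda_3P_3$ does not, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
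Proposition~\ref{order} gives $H_1(M_{i,j})\cong\ZZ$, and
Proposition~\ref{lens} gives (1). By Lemma~\ref{criterion} and
Proposition~\ref{order}, $\widetilde M_{i,j}=\HH/N$ is a knot complement in
$\Sph$ that covers $\HH/\Gamma_i$ with degree $24d$. This is (2). Part (3)
follows from Proposition~\ref{incomm}.
\end{proof}

\section{Further questions}

Our argument verifies the examples but does not explain how to find them. It
does show that all four come from one triple $(x,y,z)$, in which $x$ and $z$ are
given by formulas that make sense modulo any multiple of $3$.

\begin{question}
Can $y$ and $w$ be chosen modulo $3n$, for some $n>8$, so as to produce further
knot complements covering prism orbifolds?
\end{question}

\end{document}
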